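\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{innerthm}{Theorem}
\newenvironment{mainthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innerprop}{Proposition}
\newenvironment{mainprop}[1]{\renewcommand\theinnerprop{#1}\innerprop}{\endinnerprop}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\renewcommand{\labelenumi}{\arabic{enumi})}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
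\newcommand{\I}{\mathrm{i}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PSL}{\mathrm{PSL}_2(\RR)}
\newcommand{\wm}{\varphi}

\begin{document}
\title{Symmetries of Differentiable Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hanusch proved that, under a regular and separately analytic Lie group action, an analytic curve is either exponential or free. We remove analyticity from this theorem, for the curve and for the action, and determine for each action exactly how many derivatives are needed instead. The answer is given by an integer $\nu$ that is computed from the Lie algebra and its isotropy subalgebras:
\begin{itemize}
\item[$-$] Each immersive curve of class $C^{\nu+1}$ is either exponential or free, and so is each smooth curve without flat points.
\item[$-$] Whenever $\nu\geq 1$, this fails for some immersive curve of class $C^{\nu,1}$.
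\end{itemize}
Regular actions on $M$ have $\nu\leq\dim M$, with equality for the euclidean groups in dimension at least two. The theorem also covers all sated algebraic actions. For arbitrary sated actions with embedded orbits, we classify the smooth immersive curves by means of a larger, explicit family in place of the exponential curves. We finally give a local version for submanifolds of any dimension.
\end{abstract}
\tableofcontents

\section{Introduction}
The parallel transports of an invariant connection along two arcs are related whenever the symmetry group maps one arc onto the other. Symmetry reduction in loop quantum gravity thus leads to the question of how a curve can overlap its own translates. For analytic curves, the answer is a dichotomy: either the curve runs through an orbit of a one-parameter subgroup, or it contains an arc without any symmetry. Hanusch \cite{Thesis} showed this for certain actions with normal stabilizers, Fleischhack \cite{FH} for pointwise proper actions, and Hanusch \cite{Han} for regular actions; see also \cite{Deco}. These proofs rest on the identity theorem, by which each overlap propagates along the curve. For a differentiable curve, overlaps can be arbitrarily short and unrelated to each other. We show that the dichotomy holds nevertheless, in its global form, and we find the exact order of differentiability at which it sets in.

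Let $\wm\colon G\times M\to M$, $(g,x)\mapsto g\cdot x$, be a smooth left action of a Lie group with Lie algebra $\mg$. We write $G_x$ for the stabilizer of $x$, $\mg_x$ for its Lie algebra, and $G_{[x]}$ for the normal subgroup of all elements that fix $G\cdot x$ pointwise. For $X\in\mg$, we set $\gamma^x_X\colon\RR\ni s\mapsto\exp(sX)\cdot x$. An orbit $G\cdot z$ in a $G$-manifold is called \emph{embedded} iff $G/G_z\to G\cdot z$ is a homeomorphism. The action is
\begin{itemize}
\item \textbf{sated} iff there are no pairwise distinct $x,y,z\in M$ and $g_n\in G$ with $g_n\cdot y\to x$ and $g_n\cdot z\to x$.
\item \textbf{stable} iff, whenever $g_n\cdot x\to x$ with $g_n\notin G_x$, there are $h_n\in G_{[x]}$ such that $g_nh_n$ has a convergent subsequence.
\item \textbf{regular} iff it is sated and stable.
\item \textbf{weakly stable} iff all orbits in $M$ are embedded, and so are the orbits of all finite jets of the non-constant curves $\gamma^x_X$ (as unparametrized curves, cf.\ Sect.\ \ref{s:jets}).
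\end{itemize}
The first three notions are those of \cite{Han}.\footnote{There, factors from $G_{[x]}$ are allowed on both sides of $g_n$. This is equivalent, because $G_{[x]}$ is normal.}

A \emph{local symmetry} of an immersive curve $\gamma\colon D\to M$ is a pair $(g,\sigma)$ of some $g\in G$ and a homeomorphism $\sigma\colon J\to J'$ between open intervals in $D$, such that $g\cdot\gamma|_J=\gamma\circ\sigma$. A curve $\gamma\colon D\to M$ is
\begin{itemize}
\item \textbf{exponential} iff $\gamma=\gamma^x_X\circ\rho$ for some $x\in M$, $X\in\mg$, and a continuous $\rho\colon D\to\RR$.
\item \textbf{free} iff it has a \emph{free segment}, i.e., an immersive embedded subcurve on an open interval whose local symmetries all have $\sigma=\id$.
\end{itemize}
In the analytic setting, both terms have the same meaning as in \cite{Han}, cf.\ Sect.\ \ref{s:analytic}. A parameter $t$ is a \emph{flat point} of a smooth curve iff all derivatives of positive order vanish at $t$ in a chart. A non-constant analytic curve has none.

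For $x\in M$, $X\in\mg\setminus\mg_x$, and $m\geq0$, we define
\begin{equation}\label{chain}
\mh^m(x,X):=\{Y\in\mg\mid \ad_X^jY\in\mg_x+\RR X\ \text{ for }\ 0\leq j<m\}.
\end{equation}
Let $\nu(x,X)$ be the least $m$ with $\mh^m(x,X)=\mh^{m+1}(x,X)$. The \textbf{index} $\nu(\wm)$ is the maximum of these numbers, and $0$ if there is no such pair $(x,X)$. Our main result is the following, cf.\ Theorems \ref{t:imm}, \ref{t:flat}, and \ref{t:opt}.

\begin{mainthm}{A}\label{A}
Let $\wm$ be sated and weakly stable (for instance, regular), and set $\nu:=\nu(\wm)$.
\begin{enumerate}
\item An immersive curve of class $C^{\nu+1}$ is either exponential or free.
\item A smooth curve without flat points is either exponential or free.
\item If $\nu\geq1$, there is an immersive embedded curve of class $C^{\nu,1}$ none of whose subcurves is exponential or free.
\end{enumerate}
Thus, for $k\geq1$, the dichotomy holds for all immersive $C^k$-curves if and only if $k>\nu$.
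\end{mainthm}

\noindent
Part 2) contains the classification theorem \cite[Theorem A]{Han}, cf.\ Corollary \ref{c:analytic}. The next statement describes the scope of the hypothesis and the size of the index. By an \emph{algebraic} action, we mean one for which $G$, $M$, and $\wm$ are Nash, i.e., smooth and semialgebraic.

\begin{mainprop}{B}\label{B}
Stable actions and algebraic actions are weakly stable. For each $X\in\mg\setminus\mg_x$, we have $\nu(x,X)\leq\dim G-1$; and if $\wm$ is stable, also $\nu(x,X)\leq\dim(G\cdot x)$.
\end{mainprop}

\noindent
Hence, $C^{n+1}$ suffices for every regular action on an $n$-manifold. Both bounds are attained (Example \ref{e:index}). For the euclidean motions of $\RR^3$, for instance, the dichotomy holds in class $C^4$ and fails in class $C^{3,1}$.

We next drop the condition on jets altogether. The dichotomy then fails even for transitive actions (Example \ref{e:mautner}), but the additional curves can be described explicitly. We call $\gamma$ \textbf{almost exponential} iff $\gamma=c\circ\rho$ for a continuous $\rho$ and a curve $c\colon\RR\ni s\mapsto a(s)\cdot x$, such that
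\begin{itemize}
\item $a\colon\RR\to G$ solves $a^{-1}\dot a=\e^{s\Lambda}X$, for some $X\in\mg$ and a derivation $\Lambda$ of $\mg$ with $\Lambda\mg_x\subseteq\mg_x$,
\item the numbers $\tau$ with $g\cdot c=c(\,\cdot\,+\tau)$ for some $g\in G$ are dense in $\RR$.
\end{itemize}
The choice $\Lambda=0$ gives the exponential curves.

\begin{mainthm}{C}\label{C}
If $\wm$ is sated and its orbits in $M$ are embedded, then a smooth immersive curve is either almost exponential or free.
\end{mainthm}

\noindent
This applies to every sated transitive action of a second countable Lie group.

In higher dimensions, exponential and free directions can occur together. A \emph{tube} (Definition \ref{d:tube}) is an open piece of a submanifold that is the product of an exponential part and a symmetry free part.

\begin{mainthm}{D}\label{D}
Let $\wm$ be pointwise proper or algebraic, and set $r:=\max(1,\dim G)$. Then, the union of all tubes is dense in each $C^r$-submanifold of $M$.
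\end{mainthm}

\noindent
For each $r\geq2$ and each positive dimension of the submanifold, there is an action for which $C^{r-1,1}$ does not suffice. In contrast to Theorem \ref{A}, the statement is false for regular actions, even for analytic surfaces (Example \ref{e:tubes}).

Our method differs from that of \cite{Thesis,FH,Han}, and its local ingredients are classical. At regular jets, Cartan's moving frames relate the local symmetries of a smooth submanifold to its differential invariants, see Olver \cite{Olver}. Theorem \ref{D} is a version of that picture which needs no assumption on the submanifold beyond its differentiability. The stabilization argument in Lemma \ref{l:const} is of the kind used by Singer \cite{Singer}. Producing infinitesimal symmetries from recurrence and locally closed orbits of jets is the idea behind Gromov's open-dense theorem \cite{Gromov}. The stabilizers of jets of homogeneous submanifolds, which lead to \eqref{chain}, were described by Doubrov and Komrakov \cite{DK}. Della Sala \cite{DS} showed, among other things, that a smooth plane curve which is locally homogeneous under affine maps is an integral curve of an affine vector field. The use of satedness in Lemma \ref{l:ends} is taken from \cite{Han}. What is added here is the global classification without analyticity or non-degeneracy assumptions, together with the exact threshold for each action. We do not extend the decomposition results of \cite{Han,Deco}, and we do not optimize the order of differentiability in Theorem \ref{C}.

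\medskip\noindent
The sections are arranged as follows:
\begin{itemize}
\item Sect.\ \ref{s:pre} provides the tools on jets and exponential curves, and proves Proposition \ref{B}.
\item Sect.\ \ref{s:class} proves the first two parts of Theorem \ref{A}, and Sect.\ \ref{s:opt} the third.
\item Sect.\ \ref{s:emb} and Sect.\ \ref{s:sub} contain Theorem \ref{C} and Theorem \ref{D}, respectively.
\end{itemize}

\section{Preliminaries}\label{s:pre}
This section introduces a decreasing chain of subspaces of $\mg$ along a submanifold, and identifies it with \eqref{chain} for exponential curves.

\subsection{Conventions}
Manifolds are finite-dimensional and Hausdorff; neither $M$ nor $G$ has to be second countable. Intervals have non-empty interior, and $I,J$ denote open ones. A $C^k$-curve on an interval $D$ is the restriction of a $C^k$-curve on an open interval. It is of class $C^{k,1}$ iff its $k$-th derivative is locally Lipschitz. For $E\subseteq D$, openness and the closure $\overline E$ refer to $D$.

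For $Y\in\mg$ and a point $z$ of a $G$-manifold, we write $Y\cdot z:=\frac{\dd}{\dd t}\big|_{t=0}\exp(tY)\cdot z$. We call $Y$ \emph{tangent} to an immersion iff this vector field is tangent to it at each point.

\subsection{Jets}\label{s:jets}
Let $\JJ^m_p$ be the manifold of $m$-jets of $p$-dimensional submanifolds of $M$, with its natural smooth $G$-action; thus $\JJ^0_p=M$. A $C^k$-immersion $\iota\colon S\to M$ with $\dim S=p$ has jet maps $j^m\colon S\to\JJ^m_p$ of class $C^{k-m}$, for $m\leq k$. For $p=1$, we allow $S$ to be any interval.

In suitable coordinates $(s,y)$, the immersion is locally a graph $y=f(s)$, and $j^m(s)=(s,(\partial^\alpha f(s))_{|\alpha|\leq m})$. If $Y\in\mg$ acts as the vector field $(\xi,\eta)$, we set
\[
Q_Y(s):=\eta(s,f(s))-\dd_sf\big(\xi(s,f(s))\big).
\]
This function is linear in $Y$ and of class $C^{k-1}$, and it vanishes exactly where $Y$ is tangent. For $m<k$, the prolongation formula \cite[Theorem 2.36]{OlverBook} reads
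\begin{equation}\label{prol}
Y\cdot j^m(s)=\dd_sj^m(\xi)+\big(0,(\partial^\alpha Q_Y(s))_{|\alpha|\leq m}\big).
\end{equation}
For $m\leq k$, we define
\[
\mh^m(s):=\{Y\in\mg\mid\partial^\alpha Q_Y(s)=0\ \text{ for }\ |\alpha|<m\}.
\]
This space depends only on $z=j^m(s)$, and we also denote it by $\mh(z)$. Its dimension is upper semicontinuous in $s$. We have $\mh^0(s)=\mg$, and \eqref{prol} gives
\begin{equation}\label{tang}
Y\in\mh^{m+1}(s)\qquad\Longleftrightarrow\qquad Y\cdot j^m(s)\in\dd_sj^m(T_sS).
\end{equation}
In particular, $\mh(z)$ is independent of the coordinates, and $\mh(g\cdot z)=\Ad_g\mh(z)$.

\begin{lemma}\label{l:const}
Let $\iota$ be of class $C^{m+1}$, with $S$ connected. Assume that $\dim\mh^m(s)$ is constant, and that $\mh^m(s)=\mh^{m+1}(s)$ on a dense subset of $S$. Then, $\mh:=\mh^m(s)$ is independent of $s$. For each non-empty open $U\subseteq S$, it equals the set of all $Y\in\mg$ that are tangent to $\iota|_U$.
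\end{lemma}
\begin{proof}
We work in coordinates and write $P_\alpha(s)Y:=\partial^\alpha Q_Y(s)$. The linear maps $P_\alpha(s)$ are continuous in $s$ for $|\alpha|\leq m$, and $C^1$ for $|\alpha|<m$. As the kernel of a $C^1$-family of constant rank, $\mh^m(s)$ locally has a $C^1$-basis $Y_1(s),\dots,Y_d(s)$. For $|\alpha|\leq m$, the identity $P_\alpha Y_l=0$ holds on a dense set, hence everywhere. Differentiating it for $|\alpha|<m$ yields
\[
P_\alpha\,\partial_iY_l=-P_{\alpha+e_i}Y_l=0 .
\]
Thus, $\partial_iY_l$ is a linear combination of $Y_1,\dots,Y_d$ with continuous coefficients. For a linear form $\lambda$ on $\mg$, the functions $\lambda(Y_l)$ therefore solve a homogeneous linear differential equation along each line segment. If they all vanish at one point, they vanish nearby. So $\mh^m(s)$ is locally constant, hence constant. The case $\alpha=0$ shows that its elements are tangent to $\iota$. Conversely, if $Y$ is tangent to $\iota|_U$, then $Y\in\mh^m(s)$ for $s\in U$.
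\end{proof}

\begin{lemma}\label{l:sec}
Let $\iota$ be of class $C^{m+1}$, and let the orbit of $j^m(s)$ be embedded. Assume that $s\neq s_n\to s$ with $j^m(s_n)\in G\cdot j^m(s)$, and that $(s_n-s)/|s_n-s|\to v$ in a chart of $S$. Then, $Y\cdot\iota(s)=\dd_s\iota(v)$ holds for some $Y\in\mh^{m+1}(s)$.
\end{lemma}
\begin{proof}
Near $z:=j^m(s)$, the orbit is the zero set of a smooth submersion $F$, with $\ker\dd_zF=\mg\cdot z$. From $F(j^m(s_n))=0$, we get $\dd_zF(\dd_sj^m(v))=0$. Hence, $\dd_sj^m(v)=Y\cdot z$ for some $Y\in\mg$. Now use \eqref{tang}, and project to $M$.
\end{proof}

\subsection{Exponential Curves}
For $X\notin\mg_x$, the curve $\gamma^x_X$ is immersive. We denote its $m$-jet at $0$ by $z_m(x,X)\in\JJ^m_1$, so that its $m$-jet at $s$ is $\exp(sX)\cdot z_m(x,X)$. By \eqref{chain}, we have
\[
\mh^{m+1}(x,X)=\{Y\in\mg_x+\RR X\mid[X,Y]\in\mh^m(x,X)\}.
\]
The chain \eqref{chain} therefore decreases strictly up to $m=\nu(x,X)$, and is constant from there on. Since each member contains $X$, we get $\nu(x,X)\leq\dim G-1$.

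\begin{lemma}\label{l:exp}
Let $X\in\mg\setminus\mg_x$, and write $z_m:=z_m(x,X)$.
\begin{enumerate}
\item We have $\mh(z_m)=\mh^m(x,X)$ and $\mh^{m+1}(x,X)=\mg_{z_m}\oplus\RR X$ for all $m\geq0$.
\item If $m\geq1$, and $z\in\JJ^m_1$ is a jet at $x$ with $X\in\mh(z)$, then $z=z_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose coordinates $(s,y)$ centred at $x$ in which $X$ acts as $\partial_s$.

1) Here, $\gamma^x_X$ is the graph of $f=0$, so $Q_Y(s)=\eta(s,0)$. Passing to fundamental vector fields reverses brackets, hence $Q_Y'=-Q_{[X,Y]}$. Moreover, $Q_Y(0)=0$ means $Y\in\mg_x+\RR X$. This proves the first identity. The second follows from \eqref{tang}, as the jet map $j^m$ of $\gamma^x_X$ has the velocity $X\cdot z_m$ at $0$.

2) The jet $z$ is tangent to $\partial_s$, so it is the jet of a graph with $f(0)=0$. Since $Q_X=-f'$, the assumption means $f'(0)=\dots=f^{(m)}(0)=0$.
\end{proof}

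\begin{lemma}\label{l:ends}
Let $\gamma\colon D\to M$ be continuous, and let $X\in\mg\setminus\mg_x$.
\begin{enumerate}
\item Let $\wm$ be sated, and $\gamma=\gamma^x_X\circ\rho$ on an interval $E\subseteq D$, with $\rho$ continuous and monotone. Then, $\rho$ extends continuously to $\overline E$, and the identity holds on $\overline E$.
\item Let $\gamma$ be an immersive $C^1$-curve to which $X$ is tangent, and $x=\gamma(t_0)$. Let $E$ be the component of $\{t\mid X\cdot\gamma(t)\neq0\}$ that contains $t_0$. Then, $\gamma|_E=\gamma^x_X\circ\rho$ holds for a strictly monotone $C^1$-function $\rho$. If $\wm$ is sated, then $E=D$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Otherwise, $\gamma^x_X(s)$ converges to some $y\in M$ for $s\to\infty$ or for $s\to-\infty$. The point $y$ is fixed by $\exp(\RR X)$. For small $\epsilon>0$, the points $x$, $\exp(\epsilon X)\cdot x$, and $y$ are thus pairwise distinct. But $\exp(\pm nX)$ sends the first two towards $y$, which contradicts satedness.

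2) Write $\dot\gamma(t)=\lambda(t)\,X\cdot\gamma(t)$ on $E$, with $\lambda$ continuous and nowhere zero, and set $\rho(t):=\int_{t_0}^t\lambda$. Then, $\exp(-\rho X)\cdot\gamma$ has derivative zero, hence equals $x$. If $\wm$ is sated, Part 1) gives $X\cdot\gamma\neq0$ on $\overline E$. So $E$ is open and closed in $D$.
\end{proof}

\subsection{Regularity and Stabilizers}
We use two standard facts.
\begin{itemize}
\item[(F1)] A non-empty semialgebraic set $O$ is locally closed near at least one of its points, because the closure of $\overline O\setminus O$ has smaller dimension than $O$ \cite[Sect.\ 2.8]{BCR}. By homogeneity, an orbit is thus locally closed if it meets some chart in a non-empty semialgebraic set.
\item[(F2)] A locally closed orbit of a second countable Lie group is embedded \cite[Ch.\ II, Theorem 3.2]{Helgason}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{B}]
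The bound $\dim G-1$ was obtained above. If $\wm$ is algebraic, each orbit in each $\JJ^m_p$ is semialgebraic in Nash charts, by the Tarski--Seidenberg theorem. It is then embedded by (F1) and (F2). Now let $\wm$ be stable.

\emph{Weak stability.} Let $z$ be a point $x$ or a jet $z_m(x,X)$. In both cases, $G_{[x]}$ fixes $z$. Given $g_n\cdot z\to z$, it suffices to find a subsequence with $g_nG_z\to G_z$. If $z=x$, we can assume $g_n\notin G_x$, and set $a_n:=e$. Otherwise, we choose $a_n=\exp(\epsilon_nX)\to e$ with $a_ng_n\notin G_x$. Stability, applied to $a_ng_n$, gives $h_n\in G_{[x]}$ and a subsequence with $g_nh_n\to g$. Then $g\cdot z=\lim_ng_n\cdot z=z$, hence $g_nG_z=g_nh_nG_z\to G_z$.

\emph{The bound.} Let $X\notin\mg_x$, $O:=G/G_x$, and $d:=\dim O$. If $d=1$, then $\nu(x,X)=0$; so let $d\geq2$. For any sequence $g_n\in G_x$, stability applied to $\exp(X/n)g_n$ shows that a subsequence converges modulo $G_{[x]}$. The isotropy representation of $G_x$ on $T_xO$ thus has compact image, and $O$ carries an invariant Riemannian metric.

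We view $c:=\gamma^x_X$ as a curve in $O$, and set $V_i:=\nabla_s^{i-1}\dot c$ and $v_i:=V_i(0)$. All translates of $c$ have the same constant speed. For $m\geq1$, a one-parameter subgroup therefore fixes $z_m:=z_m(x,X)$ iff it fixes the parametrized $m$-jet of $c$, i.e., iff it fixes $x$ and $v_1,\dots,v_m$. Assume that it fixes $z_{d-1}$.
\begin{itemize}
\item If $v_1,\dots,v_{d-1}$ are linearly independent, it acts trivially on $T_xO$, since it acts by rotations. So it fixes $v_d$.
\item Otherwise, $v_l=\sum_{i<l}\lambda_iv_i$ for some $l\leq d-1$. Applying the isometries $\exp(sX)$ gives $V_l=\sum_{i<l}\lambda_iV_i$ along $c$. Repeated differentiation puts $v_d$ into the span of $v_1,\dots,v_{l-1}$. So $v_d$ is fixed again.
\end{itemize}
Thus $\mg_{z_{d-1}}=\mg_{z_d}$, and Lemma \ref{l:exp}.1) yields $\mh^d(x,X)=\mh^{d+1}(x,X)$.
\end{proof}

\begin{example}\label{e:index}\leavevmode
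\begin{enumerate}
\item Let $\RR^n\rtimes\mathrm{SO}(n)$ act on $\RR^n$, with $n\geq2$; this action is regular. Let $x=0$, and let $X$ be the vector field $y\mapsto e_1+By$, where $Be_i=e_{i+1}-e_{i-1}$ and $e_0=e_{n+1}=0$. The vectors $v_i=B^{i-1}e_1$, $i\leq n$, are linearly independent. Hence, $\mg_{z_{n-2}}\cong\mathfrak{so}(2)$ and $\mg_{z_{n-1}}=0$, so that $\nu(\wm)=n$.
\item For $r\geq2$, let $G$ be the $r$-dimensional group of all maps $(s,y)\mapsto(s+a,y+P(s))$ of $\RR^2$, with $P$ a polynomial of degree at most $r-2$. The action is algebraic. It is sated, as it preserves differences of $s$-coordinates, and also differences of $y$-coordinates on vertical lines. For $x=0$ and $X=\partial_s$, we have $\mh^m(x,X)=\RR\partial_s+\{P\partial_y\mid P=O(s^m)\}$. Hence, $\nu(\wm)=r-1$. By Proposition \ref{B}, this action is not regular for $r\geq4$.
\end{enumerate}
\end{example}

\section{The Classification}\label{s:class}
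We first show that a curve which is not free has many recurrent points. At these points it agrees with an exponential curve up to order $\nu+1$, which allows us to apply Lemma \ref{l:const}. Satedness then makes the conclusion global.

\subsection{Free Curves}
Let $\gamma\colon D\to M$ be immersive. Let $R_n$ be the open set of all $t$ for which some local symmetry $(g,\sigma)$ is defined at $t$ and has $0<|\sigma(t)-t|<1/n$. We call $t$ \textbf{recurrent} iff $t\in\bigcap_{n\geq1}R_n$.

\begin{lemma}\label{l:rec}
An immersive curve is not free iff its recurrent points are dense. An almost exponential curve, in particular an exponential one, is not free.
\end{lemma}
\begin{proof}
The domain of a free segment contains no recurrent point, because local symmetries can be restricted. Conversely, assume that the recurrent points are not dense. By Baire's theorem, some open interval $I$ misses some $R_n$. Shrink $I$ so that it has length less than $1/n$ and $\gamma|_I$ is an embedding. Then, $\gamma|_I$ is a free segment.

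If $\gamma=c\circ\rho$ is almost exponential and $\gamma|_I$ is an embedding, then $\rho|_I$ is injective. Each sufficiently small $\tau\neq0$ with $g\cdot c=c(\,\cdot\,+\tau)$ gives a local symmetry of $\gamma|_I$ with $\sigma=\rho^{-1}(\rho+\tau)\neq\id$.
\end{proof}

\begin{proposition}\label{p:key}
Let $\wm$ be weakly stable, $\nu:=\nu(\wm)$, and $\gamma\colon D\to M$ an immersive $C^{\nu+1}$-curve that is not free. Let $E\subseteq D$ be an interval on which $\dim\mh^\nu(t)$ is constant.
\begin{enumerate}
\item The space $\mh:=\mh^\nu(t)$ is independent of $t\in E$. For each interval $J\subseteq E$, it is the set of all elements of $\mg$ that are tangent to $\gamma|_J$.
\item We have $\mh\not\subseteq\mg_{\gamma(t)}$ for each recurrent $t\in E$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $t$ be recurrent, and $x:=\gamma(t)$. Choose local symmetries $(g_n,\sigma_n)$ with $t\neq t_n:=\sigma_n(t)\to t$, all $t_n$ on the same side of $t$. Then, $j^m(t_n)=g_n\cdot j^m(t)$ holds for $m\leq\nu+1$. We claim that for each $0\leq m\leq\nu$, there is some
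\[
X\in\mh^{m+1}(t)\setminus\mg_x\qquad\text{with}\qquad j^{m+1}(t)=z_{m+1}(x,X).
\]
We argue by induction. The jet $j^m(t)$ is the point $x$ if $m=0$, and by the induction hypothesis a jet of an exponential curve if $m\geq1$. Its orbit is thus embedded. Lemma \ref{l:sec} provides $X\in\mh^{m+1}(t)$ with $X\cdot x=\pm\dot\gamma(t)\neq0$, and Lemma \ref{l:exp}.2) gives the claim.

Take $X$ as in the claim for $m=\nu$. By Lemma \ref{l:exp}.1) and $\nu(x,X)\leq\nu$, we have
\[
\mh^\nu(t)=\mh^\nu(x,X)=\mh^{\nu+1}(x,X)=\mh^{\nu+1}(t).
\]
The recurrent points are dense by Lemma \ref{l:rec}, so Lemma \ref{l:const} gives Part 1). Part 2) holds because $X\in\mh^\nu(t)\setminus\mg_x$.
\end{proof}

\subsection{The Classification Result}
\begin{theorem}\label{t:imm}
Let $\wm$ be weakly stable, and $\gamma\colon D\to M$ immersive of class $C^{\nu+1}$, with $\nu=\nu(\wm)$.
\begin{enumerate}
\item Either $\gamma$ is free, or it is exponential near each point of a dense open subset of $D$.
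\item If $\wm$ is sated, then $\gamma$ is either free or exponential.
\end{enumerate}
\end{theorem}
\begin{proof}
Open subcurves of free segments are free segments, so the alternatives exclude each other by Lemma \ref{l:rec}. Assume that $\gamma$ is not free.

1) By semicontinuity, each interval in $D$ contains an open interval $E$ on which $\dim\mh^\nu(t)$ is constant. By Proposition \ref{p:key} and Lemma \ref{l:ends}.2), $\gamma$ is exponential near each recurrent point of $E$.

2) The set on which $\dim\mh^\nu(t)$ takes its minimum is open in $D$; let $E$ be one of its components. Choose a recurrent $t_0\in E$, set $x:=\gamma(t_0)$, and let $X\in\mh\setminus\mg_x$ be as in Proposition \ref{p:key}. Lemma \ref{l:ends}.2), applied to $\gamma|_E$, gives $\gamma|_E=\gamma^x_X\circ\rho$. By Lemma \ref{l:ends}.1), $\rho$ extends continuously to $\overline E$. The identity
\[
j^\nu(t)=\exp(\rho(t)X)\cdot z_\nu(x,X)
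\]
holds on $E$, hence on $\overline E$ by continuity. Since $\mh(g\cdot z)=\Ad_g\mh(z)$, the dimension of $\mh^\nu(t)$ is minimal on $\overline E$. So $E$ is open and closed, and $E=D$.
\end{proof}

\begin{theorem}\label{t:flat}
If $\wm$ is sated and weakly stable, then a smooth curve $\gamma\colon D\to M$ without flat points is either exponential or free.
\end{theorem}
\begin{proof}
Both cannot hold, by Lemma \ref{l:rec}. Assume that $\gamma$ is not free. By Taylor's formula, the zero set $Z$ of $\dot\gamma$ has no accumulation point in $D$. We say that $X\in\mg$ \emph{generates} a component $E$ of $D\setminus Z$ iff $\gamma=\gamma^x_X\circ\rho$ holds on $\overline E$, for some $x$ with $X\notin\mg_x$ and a continuous $\rho$. By Theorem \ref{t:imm} and Lemma \ref{l:ends}.1), each component has a generator.

Let $X$ and $X'$ generate two components $E$ and $E'$ with a common boundary point $t_0\in Z$. We show that $X$ also generates $E'$. With $x:=\gamma(t_0)$, we can write
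\[
\gamma|_{\overline E}=\gamma^x_X\circ\rho,\qquad\gamma|_{\overline{E'}}=\gamma^x_{X'}\circ\rho',\qquad\rho(t_0)=\rho'(t_0)=0.
\]
Choose coordinates $(s,y)$ centred at $x$ in which $X$ acts as $\partial_s$, and write $\gamma(t)=(s(t),y(t))$ and $\gamma^x_{X'}(\tau)=(s_1(\tau),y_1(\tau))$. The function $y$ vanishes on one side of $t_0$, so it is flat at $t_0$. Hence, $s$ vanishes there to some finite order $q$. For $E'\ni t\to t_0$, we obtain
\[
|t-t_0|^q=O(|s(t)|)=O(|\rho'(t)|),\qquad\text{hence}\qquad y_1(\rho'(t))=y(t)=O(|\rho'(t)|^N)\quad\text{for all }N.
\]
Thus $y_1$ is flat at $0$, i.e., $z_m(x,X')=z_m(x,X)$ for all $m$. By Lemma \ref{l:exp}.1), $X$ lies in every $\mh^m(x,X')$. Summing the exponential series gives
\[
\Ad_{\exp(-\tau X')}X\in\mg_x+\RR X'\qquad\text{for all }\tau\in\RR.
\]
This says that $X$ is tangent to $\gamma^x_{X'}$, hence to $\gamma|_{E'}$. As $X\cdot\gamma\neq0$ near $t_0$, Lemma \ref{l:ends} shows that $X$ generates $E'$.

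Any two components are linked by a finite chain of adjacent ones, so a single $X$ generates all of them. After adding constants, the corresponding functions $\rho$ fit together to a continuous function on $D$. Hence, $\gamma$ is exponential.
\end{proof}

\begin{remark}
None of the hypotheses can simply be omitted. The following curves are neither free nor almost exponential; the last two examples are from \cite{Han}.
\begin{itemize}
\item A smooth parametrization of a corner, for the translations of $\RR^2$. It has a flat point.
\item A line through the origin, for the dilations of $\RR^n$. This action is algebraic, but not sated.
\item A coordinate circle, for an irrational linear flow on the $2$-torus. This action is sated, but its orbits are not embedded.
\end{itemize}
\end{remark}

\subsection{The Analytic Case}\label{s:analytic}
In \cite{Han}, a group element that produces an overlap of a free segment must fix the whole segment, and not only the overlapping part. For analytic actions this makes no difference, even if the curve is not analytic.

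\begin{lemma}\label{l:compare}
Let $G$ act by analytic maps on an analytic manifold. Then, each free segment contains a free segment $\delta$ such that $g\cdot\delta=\delta$ for each local symmetry $(g,\sigma)$ of $\delta$.
\end{lemma}
\begin{proof}
See Appendix \ref{a:compare}.
\end{proof}

\begin{corollary}\label{c:analytic}
Let $\wm$ be a separately analytic action that is sated and weakly stable, for instance regular. Then, Theorem \ref{A} holds with ``free'' understood as in \cite{Han}. In particular, an analytic curve is either free in that sense, or exponential with $\rho$ analytic.
\end{corollary}
\begin{proof}
A separately continuous action of a locally compact group on a locally compact Hausdorff space is continuous \cite{Ellis}. A continuous action of a Lie group by smooth maps is smooth \cite[Sect.\ 5.2]{MZ}. So Theorem \ref{A} applies, and the two notions of a free curve agree by Lemma \ref{l:compare}. A constant curve is exponential and not free, and a non-constant analytic curve has no flat points. If the latter equals $\gamma^x_X\circ\rho$, then $\rho$ is analytic, because $\gamma^x_X$ is an analytic immersion.
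\end{proof}

\begin{remark}
For actions that are only smooth, our form of the definition is needed. Let $f_1,f_2,\dots$ be smooth functions whose zero sets are the compact intervals with rational endpoints. Let $\RR\times\bigoplus_n\ZZ$ act on $\RR^2$ by $(s,y)\mapsto(s,y+a+\sum_nk_nf_n(s))$. This action is regular, and the curve $s\mapsto(s,0)$ meets each orbit once. Yet for each of its arcs, some group element fixes a subarc pointwise without fixing the arc.
\end{remark}

\section{Optimality}\label{s:opt}
We now perturb an exponential curve in the direction that is the last to leave the chain \eqref{chain}. The perturbation is governed by the following function.

\begin{lemma}\label{l:u}
There is a Lipschitz function $u\colon\RR\to\RR$ with $u(0)=0$ that is constant on no interval, such that each interval contains some $[t_0,t_0+2\ell]$ with $\ell>0$ and $u(t+\ell)=u(t)$ for all $t\in[t_0,t_0+\ell]$.
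\end{lemma}
\begin{proof}
See Appendix \ref{a:u}.
\end{proof}

\noindent
Such a function is $C^1$ on no interval, since its derivative would vanish on a dense subset by Rolle's theorem.

\begin{theorem}\label{t:opt}
For each smooth action with $\nu:=\nu(\wm)\geq1$, there is an immersive embedded curve of class $C^{\nu,1}$ none of whose subcurves is exponential or free.
\end{theorem}
\begin{proof}
Choose $(x,X)$ with $\nu(x,X)=\nu$, and write $z_m:=z_m(x,X)$ and $z:=z_{\nu-1}$. Let $Y\in\mh^{\nu-1}(x,X)\setminus\mh^\nu(x,X)$. By Lemma \ref{l:exp}.1), the vectors $X\cdot z$ and $Y\cdot z$ are linearly independent. If $\nu\geq2$, the same lemma lets us subtract a multiple of $X$ from $Y$ to achieve $Y\cdot z_{\nu-2}=0$.

Let $u$ be as in Lemma \ref{l:u}, and let $a\colon\RR\to G$ be the solution of
\[
a^{-1}\dot a=X+u\,Y,\qquad a(0)=e.
\]
It is of class $C^{1,1}$. Choose coordinates $(s,y)$ around $x$ in which $X$ acts as $\partial_s$. On a small interval $I\ni0$, we can write
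\[
a(t)\cdot z=(s(t),y_0(t),\dots,y_{\nu-1}(t)),
\]
with components of class $C^{1,1}$ and $\dot s>0$. Set $f:=y_0\circ s^{-1}$, and let $\delta$ be the graph of $f$, parametrized by $s$. Thus, $\delta(s(t))=a(t)\cdot x$.

\emph{Differentiability.} We claim that the jet map of $\delta$ satisfies
\begin{equation}\label{lift}
j^{\nu-1}(s(t))=a(t)\cdot z .
\end{equation}
This is clear for $\nu=1$. For $\nu\geq2$, the condition $Y\cdot z_{\nu-2}=0$ gives
\[
\tfrac{\dd}{\dd t}\,a(t)\cdot z_{\nu-2}=\tfrac{\dd}{\dd\tau}\big|_{\tau=0}\,a(t)\exp(\tau X)\cdot z_{\nu-2}.
\]
The right side is the velocity at $0$ of the $(\nu-2)$-jet map of the smooth curve $a(t)\cdot\gamma^x_X$, whose $(\nu-1)$-jet at $0$ is $a(t)\cdot z$. Hence, $\dot y_i=y_{i+1}\dot s$ for $i\leq\nu-2$. Inductively, $f^{(i)}=y_i\circ s^{-1}$ for $i\leq\nu-1$, which is \eqref{lift}. In particular, $f^{(\nu-1)}$ is $C^{1,1}$, so $\delta$ is $C^{\nu,1}$.

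\emph{No subcurve is free.} Each subinterval of $I$ contains some $[t_0,t_0+2\ell]$ as in Lemma \ref{l:u}. On $[t_0,t_0+\ell]$, the curves $a(\,\cdot\,+\ell)$ and $a$ have the same logarithmic derivative, so $a(t+\ell)=g\,a(t)$ for a fixed $g\in G$. Hence $g\cdot\delta(s(t))=\delta(s(t+\ell))$, which gives a local symmetry with $\sigma\neq\id$.

\emph{No subcurve is exponential.} Otherwise, $f$ is smooth on some interval. Differentiating \eqref{lift} there gives
\[
\frac{1}{\dot s(t)}\,X\cdot z+\frac{u(t)}{\dot s(t)}\,Y\cdot z=a(t)^{-1}\cdot\frac{\dd j^{\nu-1}}{\dd s}(s(t))\ \in\ T_z\JJ^{\nu-1}_1 .
\]
The right side is $C^1$ in $t$. By linear independence, so are $1/\dot s$ and $u/\dot s$. Then $u$ is $C^1$ on an interval, which is impossible.
\end{proof}

\section{Extension: Actions with Embedded Orbits}\label{s:emb}
To prove Theorem \ref{C}, we enlarge $G$ to a weakly stable group that acts on a covering of one orbit. We first show that a new type of curve does occur.

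\begin{example}\label{e:mautner}
Let $\lambda$ be irrational, and let the Mautner group $\CC^2\rtimes\RR$ act on $\CC^2$ by the maps $w\mapsto(\e^{\I\theta}w_1,\e^{\I\lambda\theta}w_2)+v$. The action is transitive and isometric, hence sated. The circle $\gamma(t)=(\e^{\I t},\e^{\I t})$ is shifted by a group element for each $\tau$ in the dense set $2\pi\ZZ+\frac{2\pi}{\lambda-1}\ZZ$, so it is not free. It is not exponential either. Indeed, the velocity of any $\gamma^x_X$ has the form $(\e^{\I\mu s}v_1,\e^{\I\lambda\mu s}v_2)$, and this stays in the diagonal on an interval only if it is constant.
\end{example}

\noindent
We need two classical results, both of which can be found in \cite{Ghys}.
\begin{itemize}
\item[(F3)] (Lie) If a connected Lie group acts smoothly and transitively on a line, then in a suitable global coordinate $s\in\RR$ its fundamental vector fields form one of the algebras
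\[
\langle\partial_s\rangle,\qquad\langle\partial_s,\ s\partial_s\rangle,\qquad\langle\partial_s,\ \cos(2s)\partial_s,\ \sin(2s)\partial_s\rangle .
\]
The last one is the lift of the action of $\PSL$ on $\RR\mathrm{P}^1=\RR/\pi\ZZ$.
\item[(F4)] (H\"older) A group of increasing homeomorphisms of $\RR$ that acts freely is abelian.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{l:rec}, it suffices to show that a smooth immersive $\gamma\colon D\to M$ which is not free is almost exponential. Let $\tilde G$ be the simply connected group with Lie algebra $\mg$. It acts on $M$ through $G$.

\emph{Step 1: A part of $\gamma$ lies in one orbit.} Let $E_0$ be a component of the open set on which $\dim\mg_{\gamma(t)}$ is minimal. Over $E_0$, the spaces $\mg\cdot\gamma(t)$ form a smooth vector bundle. By Lemma \ref{l:sec} with $m=0$, it contains $\dot\gamma(t)$ at each recurrent point, hence everywhere. So $\dot\gamma=Y\cdot\gamma$ for a smooth $Y\colon E_0\to\mg$. If $b\colon E_0\to\tilde G$ solves $\dot bb^{-1}=Y$, then $b^{-1}\cdot\gamma$ is a constant $x$.

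\emph{Step 2: The enlarged group.} Let $H$ be the identity component of $\tilde G_x$, and set $N:=\tilde G/H$ with base point $o$. The map $\Pi\colon N\ni gH\mapsto g\cdot x$ is an immersion, and $\tilde\gamma:=b\cdot o$ lifts $\gamma|_{E_0}$. Let $A$ be the algebraic group of all automorphisms of $\mg$ that preserve $\mg_x$. It acts on $\tilde G$ and preserves $H$, so the second countable group $\hat G:=\tilde G\rtimes A$ acts on $N$.

We show that this action is weakly stable. Let $z$ be an $m$-jet of a curve at $o$. Each $h\in H$ acts on $N$ as $\Ad_h\in A$ does. Hence, $\hat G\cdot z$ meets the space $\mathcal F$ of $m$-jets at $o$ in $A\cdot z$. Let $\mm$ be a complement of $\mg_x$. In the chart $\mm\ni W\mapsto\exp(W)\cdot o$, an element $\alpha\in A$ acts by $W\mapsto\beta(\alpha W)$, where $\beta\colon(\mg,0)\to(\mm,0)$ is a fixed smooth germ. The Taylor coefficients of this map at $0$ are polynomials in $\alpha$. So $A\cdot z$ is semialgebraic, and locally closed in $\mathcal F$ by (F1). The map $(W,z')\mapsto\exp(W)\cdot z'$ trivializes the jet bundle near $o$. Hence, $\hat G\cdot z$ is locally closed, and embedded by (F2).

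\emph{Step 3: Local symmetries lift.} Let $(g,\sigma)$ be a local symmetry of $\gamma|_{E_0}$ that is defined at $t$. Then, $h:=b(\sigma(t))^{-1}g\,b(t)$ lies in $G_x$ (the product is taken in $G$). The element
\[
\hat g:=b(\sigma(t))\cdot\Ad_h\cdot b(t)^{-1}\in\hat G
\]
satisfies $\Pi\circ\hat g=g\circ\Pi$ and $\hat g\cdot\tilde\gamma(t)=\tilde\gamma(\sigma(t))$. As $\Pi$ is locally injective, the two lifts $\hat g\cdot\tilde\gamma$ and $\tilde\gamma\circ\sigma$ of $\gamma\circ\sigma$ coincide. So $(\hat g,\sigma)$ is a local symmetry of $\tilde\gamma$. In particular, $\tilde\gamma$ is not free under $\hat G$.

\emph{Step 4: The curve $c$.} Let $\hat\nu$ be the index of the action of $\hat G$. We form the spaces $\mh^{\hat\nu}(t)$ for $\tilde\gamma$ and $\hat G$, and let $E\subseteq E_0$ be a component of the set on which their dimension is minimal. By Proposition \ref{p:key}, they are equal on $E$ to a fixed space $\mh$, which consists of the elements tangent to any given subcurve of $\tilde\gamma|_E$. Hence, $\mh$ is a subalgebra, and it is normalized by each $\hat g$ that comes from a local symmetry of $\gamma|_E$.

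Fix a recurrent point $t_1$ in the interior of $E$. The orbit $L$ of $\tilde\gamma(t_1)$ under the connected subgroup with Lie algebra $\mh$ is one-dimensional. Let $\tilde c\colon\RR\to L$ be its universal covering, in a coordinate in which $\mh$ induces one of the algebras $\ml$ listed in (F3). Choose $\hat X\in\mh$ that induces $\partial_s$, so that $\tilde c(s)=\exp(s\hat X)\cdot\tilde c(0)$, and set $c:=\Pi\circ\tilde c$.

Write $\tilde c(0)=g_0\cdot o$ with $g_0\in\tilde G$, and $\Ad_{g_0}^{-1}\hat X=(X,\Lambda)$. Then $\exp(s(X,\Lambda))=(a_0(s),\e^{s\Lambda})$, and the group law gives $a_0^{-1}\dot a_0=\e^{s\Lambda}X$. So $c=g_0a_0\cdot x$ satisfies the first condition in the definition of an almost exponential curve.

Let $E'$ be the component of $\{t\in E\mid\hat X\cdot\tilde\gamma(t)\neq0\}$ that contains $t_1$; it is open in $D$. By Lemma \ref{l:ends}.2), we have $\tilde\gamma|_{E'}=\tilde c\circ\rho$ with $\rho$ strictly monotone.

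\emph{Step 5: We have $E'=D$.} Let $\Gamma'$ be the group of all diffeomorphisms $\kappa$ of $\RR$ with $\kappa_*\ml=\ml$ and $g\cdot c=c\circ\kappa$ for some $g\in G$. Let $\Gamma\subseteq\Gamma'$ consist of the increasing ones. If $(g,\sigma)$ is a local symmetry of $\gamma|_{E'}$ defined at $t_1$, then $\hat g$ normalizes $\mh$ and maps a point of $L$ into $L$. It thus preserves $L$, and lifts to some $\kappa\in\Gamma'$ with $\kappa(\rho(t_1))=\rho(\sigma(t_1))$. Since $t_1$ is recurrent and $[\Gamma':\Gamma]\leq2$, we conclude:
\begin{equation}\label{acc}
\text{Some orbit of $\Gamma$ has an accumulation point in $\RR$.}
\end{equation}

Let $\kappa\in\Gamma$ with $\kappa(s)\neq s$, and let $g$ correspond to $\kappa$. Under iteration of $\kappa$, all points between $s$ and $\kappa(s)$ tend to the same $s_\infty\in[-\infty,\infty]$. If $c$ had a limit at $s_\infty$, then $g^n$ would send infinitely many points of $M$ towards this limit, which contradicts satedness. Applying this to $\kappa$ and $\kappa^{-1}$, we see that $\kappa$ has no fixed point, and that $c$ has no limit at $\infty$ or $-\infty$. By \eqref{acc}, such a $\kappa$ exists.

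Consequently, $\rho$ extends continuously to $\overline{E'}$. Let $t\in\overline{E'}$. Then $\gamma(t)=c(\rho(t))\in G\cdot x$, so $t\in E_0$. By continuity, the $\hat\nu$-jet of $\tilde\gamma$ at $t$ is that of $\tilde c$ at $\rho(t)$, so $t\in E$. Finally, $\hat X$ has no zero on $L$, so $t\in E'$. Thus $E'=D$, and $\gamma=c\circ\rho$.

\emph{Step 6: The shifts are dense.} By \eqref{acc}, it suffices to arrange that $\Gamma$ consists of translations. If $\ml$ is one of the first two algebras in (F3), each $\kappa\in\Gamma$ preserves $\RR\partial_s$, and is thus affine. As $\Gamma$ acts freely, $\kappa$ is a translation.

In the third case, the automorphism $\kappa_*$ of $\ml\cong\mathfrak{sl}_2(\RR)$ comes from a projective transformation. A point of $\RR\mathrm P^1$ is determined by its isotropy algebra, so $\kappa$ covers this transformation, which lies in $\PSL$ as $\kappa$ is increasing. By (F4), the image of $\Gamma$ in $\PSL$ is abelian, hence contained in a one-parameter subgroup $T$. If $T$ fixed a point $s_0+\pi\ZZ$, then $\kappa\mapsto\kappa(s_0)-s_0$ would embed $\Gamma$ into $\pi\ZZ$. A cyclic group that acts freely violates \eqref{acc}. So $T$ is conjugate to the rotation group. We change the coordinate $s$ by a lift of a conjugating element. This preserves $\ml$, so the new $c$ again has the form found in Step 4, and $\Gamma$ now consists of translations.
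\end{proof}

\noindent
For these actions, analyticity of the curve is therefore never the reason for the dichotomy:

\begin{corollary}
Let $\wm$ be separately analytic and sated, with embedded orbits. If each analytic immersive curve is exponential or free, then so is each smooth immersive curve.
\end{corollary}
\begin{proof}
The curve $c$ constructed above is analytic, immersive, and not free, hence exponential.
\end{proof}

\section{Extension: Submanifolds}\label{s:sub}
Let $S\subseteq M$ be an embedded submanifold of dimension $p\geq1$ and of class at least $C^1$. We write $s\approx s'$ iff some $g\in G$ with $g\cdot s=s'$ maps a neighbourhood of $s$ in $S$ onto a neighbourhood of $s'$ in $S$. This is an equivalence relation.

\begin{definition}\label{d:tube}
A non-empty open set $U\subseteq S$ is a \textbf{tube} iff there are a linear subspace $\mm\subseteq\mg$ of elements tangent to $U$, an open ball $\mathcal B\subseteq\mm$ around $0$, and a submanifold $\Sigma\subseteq U$, such that
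\begin{itemize}
\item $\Phi\colon\mathcal B\times\Sigma\to U$, $(Y,q)\mapsto\exp(Y)\cdot q$, is a diffeomorphism,
\item $\Phi(Y,q)\approx\Phi(Y',q')$ holds iff $q=q'$.
\end{itemize}
\end{definition}

\noindent
For $p=1$, a connected tube is exponential if $\mm\neq0$, and consists of free segments if $\mm=0$.

\begin{proof}[Proof of Theorem \ref{D}]
We only use that all orbits in $\JJ^{r-1}_p$ are embedded. For algebraic actions, this was shown in the proof of Proposition \ref{B}. If $\wm$ is pointwise proper (each map $g\mapsto g\cdot x$ is proper) and $g_n\cdot z\to z$, then a subsequence of $g_n$ converges to an element of $G_z$, which gives the same conclusion.

It suffices to find a tube in each non-empty open subset of $S$, so we may shrink $S$ at will. We can thus assume that $S$ is connected, and that $\dim\mh^m(s)$ is constant for each $m\leq r$. If $\mh^m=\mh^{m+1}$ for some $m<r$, Lemma \ref{l:const} applies. Otherwise, the dimension drops $r$ times, and $\mh^r=0$. In both cases, $\mh:=\mh^r(s)$ is independent of $s$ and tangent to $S$. We can also assume that $\dim(\mh\cdot s)$ is constant.

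Fix $s_0\in S$, a complement $\mm$ of $\mh\cap\mg_{s_0}$ in $\mh$, and a submanifold $\Sigma\subseteq S$ through $s_0$ with $T_{s_0}S=\mm\cdot s_0\oplus T_{s_0}\Sigma$. Each $Y\in\mh$ restricts to a continuous vector field on $S$. Its integral curves exist by Peano's theorem, and they are integral curves of $Y$ in $M$. Hence, $\exp(Y)\cdot s\in S$ for all small $Y\in\mh$ and all $s$ near $s_0$. After shrinking $\mathcal B$ and $\Sigma$, the map $\Phi$ is a diffeomorphism onto an open set $U\subseteq S$, and $\Phi(Y,q)\approx q$. Moreover, $\mh\cdot q=\mm\cdot q$ is complementary to $T_q\Sigma$ for all $q\in\Sigma$. We identify $\Sigma$ with an open subset of a euclidean space.

Each $q\in\Sigma$ is isolated among the points of $\Sigma$ that are equivalent to it. Otherwise, Lemma \ref{l:sec} with $m=r-1$ would give $Y\in\mh$ with $0\neq Y\cdot q\in T_q\Sigma$. So $\Sigma$ is the union of the sets
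\[
F_n:=\{q\in\Sigma\mid\text{there is no }q'\in\Sigma\text{ with }q'\approx q\text{ and }0<|q'-q|<1/n\}.
\]
These sets are closed. Indeed, if $g$ realizes $q\approx q'$, then each $\tilde q\in\Sigma$ near $q$ is equivalent to the $\Sigma$-component of $\Phi^{-1}(g\cdot\tilde q)$, which depends continuously on $\tilde q$. By Baire's theorem, some $F_n$ contains a non-empty open set $\Sigma'$ of diameter less than $1/n$. Then, $\Phi(\mathcal B\times\Sigma')$ is a tube.
\end{proof}

\begin{example}\label{e:tubes}\leavevmode
\begin{enumerate}
\item \emph{The order $r$ cannot be lowered.} Let the group from Example \ref{e:index}.2) act on $\RR^2\times\RR^{p-1}$, trivially on the second factor. Let $\delta$ be the plane curve of class $C^{r-1,1}$ given by Theorem \ref{t:opt}. Then, $S:=\mathrm{im}[\delta]\times\RR^{p-1}$ contains no tube. Indeed, a tube with $\mm\neq0$ would yield an exponential subcurve of $\delta$, and one with $\mm=0$ a free segment.
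\item \emph{Regularity does not suffice for $p=2$.} Let $\lambda$ be irrational, and let $\RR^2$ act on $(\RR/\ZZ)^2\times\RR$ by
\[
(a,b)\cdot(\theta_1,\theta_2,y):=(\theta_1+\lambda a,\ \theta_2+a+b\,\e^y,\ y).
\]
This analytic action preserves $y$ and acts on each torus by translations, so it is sated. It is stable, because each $G_{[x]}$ is a cocompact lattice. No non-zero element of $\mg$ is tangent to an open part of the analytic surface $S:=\{\theta_2=0\}$. On the other hand, $(1,0)$ acts on $S$ by an irrational rotation, so each non-empty open subset of $S$ contains distinct equivalent points. Hence, $S$ contains no tube.
\end{enumerate}
\end{example}

\appendix
\section*{APPENDIX}

\section{Appendix to Sect.\ \ref{s:class}}\label{a:compare}
\begin{proof}[Proof of Lemma \ref{l:compare}]
Consider all pairs $(\delta,N)$, where $\delta$ is the restriction of the given free segment to an open interval, and $N$ is a connected embedded analytic submanifold of $M$ that contains the image of $\delta$. Choose a pair with $\dim N$ minimal. Let $(g,\sigma)$ be a local symmetry of $\delta$. Then $\sigma=\id_J$, so $g$ fixes $\delta(J)$ pointwise.

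Let $\psi$ be an analytic chart of $M$ around a point of $\delta(J)$. After shrinking $J$, the arc $\delta(J)$ lies in a coordinate neighbourhood $V$ of $N$ on which $y\mapsto\psi(g\cdot y)-\psi(y)$ is defined. This analytic map vanishes on $\delta(J)$.

If an analytic function $F$ on $V$ vanishes on $\delta(J)$, then so do its first partial derivatives. Otherwise, a subarc would lie in a connected analytic hypersurface of $N$, which contradicts minimality. By induction, all derivatives of $F$ vanish on $\delta(J)$. Hence, $g$ fixes a non-empty open subset of $N$ pointwise. By the identity theorem it fixes $N$ pointwise, and so $g\cdot\delta=\delta$.
\end{proof}

\section{Appendix to Sect.\ \ref{s:opt}}\label{a:u}
\begin{proof}[Proof of Lemma \ref{l:u}]
Let $K\subseteq\RR$ be closed, nowhere dense, and of positive measure, with $K+\frac12=K$. The function
\[
w(t):=\int_0^t1_K(s)\sin(2\pi s)\,\dd s
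\]
is $1$-periodic, $1$-Lipschitz, and locally constant outside $K$, with $w(0)=0<w(\frac12)$. Let $I_1,I_2,\dots$ enumerate the open intervals with rational endpoints. We set $\ell_1:=1$. Given $\ell_1,\dots,\ell_n$, the function
\[
u_n(t):=\sum_{i=1}^n2^{-i}\,\ell_i\,w(t/\ell_i)
\]
is locally constant outside a closed nowhere dense set. We can thus choose $\ell_{n+1}>0$ such that $\ell_n/\ell_{n+1}$ is an even integer, and $u_n$ is constant on a compact interval $L_n\subseteq I_n$ of length $2\ell_{n+1}$.

The limit $u:=\lim_nu_n$ is $1$-Lipschitz, with $u(0)=0$. The difference $u-u_n$ has the period $\ell_{n+1}$. It vanishes at the even multiples of $\ell_{n+1}/2$, and equals $2^{-n-1}\ell_{n+1}w(\frac12)>0$ at the odd ones. So $u$ is not constant on $L_n$, and $L_n$ has the required property with $\ell=\ell_{n+1}$. Each interval contains some $I_n$, which proves the claim.
\end{proof}

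\begin{thebibliography}{99}
\bibitem{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy: {\it Real Algebraic Geometry.} Springer, 1998.

\bibitem{DS} G.~Della Sala: {\it Curves homogeneous under analytic transformations.} arXiv:1602.02525.

\bibitem{DK} B.~M.~Doubrov, B.~P.~Komrakov: {\it Classification of homogeneous submanifolds in homogeneous spaces.} Lobachevskii J.\ Math.\ {\bf 3} (1999), 19--38.

\bibitem{Ellis} R.~Ellis: {\it Locally compact transformation groups.} Duke Math.\ J.\ {\bf 24} (1957), 119--125.

\bibitem{FH} Ch.~Fleischhack: {\it Symmetries of Analytic Paths.} arXiv:1503.06341.

\bibitem{Ghys} \'E.~Ghys: {\it Groups acting on the circle.} Enseign.\ Math.\ {\bf 47} (2001), 329--407.

\bibitem{Gromov} M.~Gromov: {\it Rigid transformations groups.} In: G\'eom\'etrie diff\'erentielle (Paris, 1986), Travaux en Cours {\bf 33}, Hermann, 1988, 65--139.

\bibitem{Thesis} M.~Hanusch: {\it Invariant Connections and Symmetry Reduction in Loop Quantum Gravity.} Dissertation, Paderborn, 2014. arXiv:1601.05531.

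\bibitem{Han} M.~Hanusch: {\it Symmetries of Analytic Curves.} arXiv:1601.06760 (version of October 2022).

\bibitem{Deco} M.~Hanusch: {\it Decompositions of Analytic 1-Manifolds.} arXiv:1601.07139.

\bibitem{Helgason} S.~Helgason: {\it Differential Geometry, Lie Groups, and Symmetric Spaces.} Academic Press, 1978.

\bibitem{MZ} D.~Montgomery, L.~Zippin: {\it Topological Transformation Groups.} Interscience, 1955.

\bibitem{OlverBook} P.~J.~Olver: {\it Applications of Lie Groups to Differential Equations.} 2nd ed., Springer, 1993.

\bibitem{Olver} P.~J.~Olver: {\it The symmetry groupoid and weighted signature of a geometric object.} J.\ Lie Theory {\bf 26} (2016), 235--267.

\bibitem{Singer} I.~M.~Singer: {\it Infinitesimally homogeneous spaces.} Comm.\ Pure Appl.\ Math.\ {\bf 13} (1960), 685--697.
\end{thebibliography}
\end{document}
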